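# Bounds and Exact Expansions for the Viscosity of Colloidal Suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Results free of closure approximations are derived for the Newtonian viscosity $\eta_N(\phi)$ and the frequency dependent viscosity $\eta(\phi,\omega)$ of Brownian hard spheres without hydrodynamic interactions, at arbitrary volume fraction $\phi$. The mode coupling integral of Verberg, de Schepper and Cohen is proved to be a lower bound for $\eta_N$ when its weight function is replaced by another explicit one. It follows that $\eta_N$ grows at least as the square of the main peak of the static structure factor. For $\omega\ne0$, an expansion in few-sphere responses is given with a remainder that is uniform in the size of the system. Truncated at $m$ spheres, it is exact through order $\phi^m$ at every nonzero frequency and through order $\omega^{-(m-1)/2}$ at every concentration. The term of order $1/\omega$, which follows the known square root singularity, is obtained exactly for all $\phi$ from the pair and triplet distribution functions at contact.

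## 1. Introduction

Verberg, de Schepper and Cohen$^{[1]}$ (VSC) expressed the viscosity of a hard sphere suspension as the sum of an infinite frequency part $\eta_\infty$ and a mode coupling integral over the static structure factor $S(k)$. At zero frequency their formula reads

$$\eta_N=\eta_\infty+\frac{\eta_0\chi}{40\pi}\int_0^\infty dk\,k^2\,\frac{S'(k)^2}{S(k)\,d(k)}. \tag{1}$$

Here $\eta_0$ is the solvent viscosity, $\chi$ the radial distribution function at contact, $k$ the wave number in units of the inverse diameter, and $1/d(k)=1-j_0(k)+2j_2(k)$, with $j_l$ the spherical Bessel functions. The theory describes experiments well, but its errors are not controlled. At low density the integral gives $3/5$ of the exact result of Cichocki and Felderhof$^{[2]}$. At large $\omega$ it misses the coefficient of $\omega^{-1/2}$ by a factor $2/\chi$.

Other theories for concentrated suspensions use a rescaled two-sphere solution$^{[3]}$, self-consistent mode coupling$^{[4]}$, or closures of the pair Smoluchowski equation$^{[5]}$. These are approximations too. The coefficient of $\omega^{-1/2}$ is known for all $\phi$ from a two-particle argument$^{[1,6]}$. Recently Olszewski, Liu and Xu$^{[7,8]}$ treated the three-sphere problem, which gives the $\phi^3$ term of the formal density expansion. To our knowledge, neither a bound on $\eta_N$ in terms of $S(k)$ nor the next term at large $\omega$ has been obtained for a concentrated suspension.

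We obtain both from the $N$-particle Smoluchowski equation, using two facts.

1. The spheres occupy disjoint regions. Bessel's inequality then bounds the three-particle average in the dissipation by a two-particle average. This turns eq. (1), with a different weight, into the inequality (21).

2. At high frequency only spheres that nearly touch can interact within one period. They form small clusters, even in a dense suspension. This leads to the expansion (9) and to the two-term law (35).

Section 2 defines the model. Section 3 derives the expansion and its remainder. Section 4, which is independent of section 3, treats the Newtonian viscosity. Sections 5 and 6 evaluate the first terms of the expansion. Section 7 discusses the limits of the results and the origin of the methods. Two appendices contain the few-sphere calculations.

## 2. Basic Equations

We consider spheres of diameter $\sigma$ with a constant diffusion coefficient $D$. This may be the Stokes-Einstein value $D_0$ or, as in VSC, $D_0/\chi$. We set $\sigma=D=k_BT=1$ and define

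$$\eta_*=\frac{k_BT}{3\pi D\sigma}=\eta_0\frac{D_0}{D},\qquad s=-i\omega,\qquad \alpha=\sqrt{s/2},\qquad \epsilon=|s|^{-1/2}.$$

Thus $\eta_*=1/3\pi$ in our units, and $\epsilon$ is the diffusion length. Any $s$ with $|\arg s|\le3\pi/4$ is allowed. The gap between two spheres is $h_{ij}=|\mathbf x_i-\mathbf x_j|-1$.

The spheres fill a periodic cube of side $L$ and volume $V$. Brackets denote the grand canonical average at an arbitrary activity $z$. For non-overlapping arguments, the $p$-particle density $\rho_p$ equals $z^p$ times the probability that $p$ spheres can be inserted there. Hence $\rho_p\le z^p$, and $\rho_p$ is Lipschitz continuous there, uniformly in $L$. We let $L\to\infty$ along any sequence for which all $\rho_p$ converge. In the limit, $n=6\phi/\pi$ is the number density and $n^pg_p$ is the average of $\rho_p$ over rotations. We write $g=g_2$ and $\chi=g(1)$.

The solvent has velocity $\gamma_0e^{st}\mathbf v(\mathbf x)$, with $\gamma_0\to0$. The field $\mathbf v$ is a fixed smooth incompressible flow on the unit cell, with lengths and velocities magnified by $L$. For large $L$ it is locally a linear flow, with gradient $\Gamma_{ab}=\partial v_a/\partial x_b$ and rate of strain $E=(\Gamma+\Gamma^T)/2$. With a bar for the cell average, we choose

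$$\overline{\Gamma_{ab}\Gamma_{cd}}=\tfrac1{30}\left(4\delta_{ac}\delta_{bd}-\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{bc}\right). \tag{2}$$

This is realized by circularly polarized shear waves along the three axes and the four body diagonals, the two groups carrying $2/5$ and $3/5$ of $\overline{|\Gamma|^2}=1$. In an isotropic fluid a single shear wave gives the same results, but with eq. (2) isotropy need not be assumed. For unit vectors $\mathbf n,\mathbf n'$ it follows that

$$\overline{(\mathbf n\cdot E\mathbf n)(\mathbf n'\cdot E\mathbf n')}=\tfrac1{15}P_2(\mathbf n\cdot\mathbf n'),\qquad \overline{\Gamma\mathbf n\cdot E\mathbf n}=\tfrac16, \tag{3}$$

where $P_2$ is the Legendre polynomial.

The flow multiplies the equilibrium distribution by $1+\gamma_0e^{st}\Psi$. The linearized Smoluchowski equation, together with the condition of zero flux at every contact, states that for all $F$ in the Sobolev space $H^1$

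$$\mathcal A(\Psi,F)\equiv\langle s\Psi F+\nabla\Psi\cdot\nabla F\rangle=\langle\mathbf v\cdot\nabla F\rangle\equiv\ell(F). \tag{4}$$

Here $\nabla$ is the $3N$-dimensional gradient and $\mathbf v\cdot\nabla=\sum_i\mathbf v(\mathbf x_i)\cdot\nabla_i$. The solution exists and is unique, since

$$|\mathcal A(F,F^*)|\ge\cos(3\pi/8)\,\big\langle|s||F|^2+|\nabla F|^2\big\rangle. \tag{5}$$

The excess viscosity $\eta-\eta_\infty$ of the cell is

$$\Delta\eta_L(s)=\ell(\Psi)/V. \tag{6}$$

By partial integration, $\ell(\Psi)$ is the work done per unit time against the contact forces. Eq. (6) is therefore the long wave form of eq. (8) of VSC. We denote by $\Delta\eta$ any limit point of $\Delta\eta_L$.

## 3. General expression for the viscosity

Let $X$ be a set of $p$ spheres and $\Omega_X$ the space of their non-overlapping positions. Let $\Psi_X$ solve eq. (4) for these spheres alone, with the average replaced by an integral over $\Omega_X$. It vanishes for $p\le1$. Its connected part is

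$$\psi_X=\sum_{Y\subset X}(-1)^{|X|-|Y|}\Psi_Y,\qquad\text{so that}\qquad\Psi_X=\sum_{Y\subset X}\psi_Y. \tag{7}$$

Let $\psi_p^\Gamma$ be this function for the linear flow $\Gamma\mathbf x$ in infinite space, and put

$$\eta_p(s)=\frac{n^p}{p!}\int d\mathbf x_2\cdots d\mathbf x_p\;g_p\sum_{i=2}^p\overline{\Gamma(\mathbf x_i-\mathbf x_1)\cdot\nabla_i\psi_p^\Gamma}. \tag{8}$$

The dynamics in eq. (8) is that of $p$ isolated spheres, while $g_p$ belongs to the concentrated suspension. We shall prove the following.

*For every $m\ge2$ and $s_0>0$ there are constants $C$ and $\lambda_0>0$, depending only on $m$ and $s_0$, such that*

$$\Big|\Delta\eta(s)-\sum_{p=2}^m\eta_p(s)\Big|\le C\,z^{m+1}|s|^{-m/2} \tag{9}$$

*whenever $|s|\ge s_0$ and $z\epsilon\le\lambda_0$.*

No decay of the equilibrium correlations is assumed. Below, $C$ and $c$ are positive constants that depend only on $m$ and $s_0$ and may change from line to line. We put $M=m+1$ and take $L$ large.

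**(a) Few-sphere estimates.** Let $h_X$ be the smallest $t$ for which the pairs with $h_{ij}\le t$ connect $X$. Define

$$\mathcal N[W]=\epsilon^{-1}|W|+|\nabla W|+\epsilon|\nabla\nabla W|,\qquad [f]_x^2=\epsilon^{-3p}\int_{y\in\Omega_X,\;|y-x|<\epsilon}|f|^2dy.$$

In Appendix A we show that, for $p\le M$,

$$\big[\mathcal N[\psi_X]\big]_x\le Ce^{-ch_X(x)/\epsilon}. \tag{10}$$

Let $b(t)=\frac{4\pi}3[(1+t)^3-1]$. A configuration with $h_X\le t$ has a spanning tree of gaps at most $t$. For $t\ge\epsilon$ these configurations are therefore covered by $CVb(t)^{p-1}\epsilon^{-3p}$ balls of radius $\epsilon$. With $\mathcal N_X=1+\sum_{Y\subset X}\mathcal N[\psi_Y]$, summing eq. (10) over such balls gives

$$\int_{h_X\le t}\mathcal N_X^2\le CVb(t)^{p-1}\qquad(t\ge\epsilon), \tag{11a}$$

$$\int_{h_X\ge t}(1+h_X)|\nabla\psi_X|\le CV\epsilon^{p-1}e^{-ct/\epsilon}\qquad(t\ge0). \tag{11b}$$

**(b) An error estimate.** Suppose that a $3N$-dimensional vector field $\mathbf u$ satisfies

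$$\ell(F)=\langle\mathbf u\cdot\nabla F+F\,\nabla\cdot\mathbf u\rangle\quad\text{for all }F, \tag{12}$$

and that $\Phi=s^{-1}\nabla\cdot\mathbf u$ lies in $H^1$. Put $\mathbf q=\mathbf u-\nabla\Phi$. Then $\ell(F)=\mathcal A(\Phi,F)+\langle\mathbf q\cdot\nabla F\rangle$. Subtracting this from eq. (4) and using eq. (5), one finds $\langle|\nabla(\Psi-\Phi)|^2\rangle\le C\langle|\mathbf q|^2\rangle$. Taking $F=\Psi$ gives $\ell(\Psi)=\ell(\Phi)+\langle\mathbf q\cdot\nabla\Psi\rangle$. Hence

$$|\ell(\Psi)-\ell(\Phi)|\le\langle|\mathbf q||\nabla\Phi|\rangle+C\langle|\mathbf q|^2\rangle. \tag{13}$$

The average $\langle\Phi^2\rangle$, which would involve correlations between distant spheres, does not occur.

**(c) Construction of $\mathbf u$.** Put $\lambda=z\epsilon$ and $\delta=Q\epsilon\ln(1/\lambda)\ge\epsilon$, with a constant $Q$ to be fixed below. Let $\theta(t)$ decrease smoothly from 1 for $t\le1/2$ to 0 for $t\ge1$. In a given configuration, join each pair independently with probability $\theta(h_{ij}/\delta)$. Let $\pi_X$ be the probability that $X$ is a connected component of the resulting graph. Then $\sum_{X\ni i}\pi_X=1$ for each $i$.

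Let $\mathbf v_X$ have the components $\mathbf v(\mathbf x_i)$ for $i\in X$, and zero for the other spheres. Let $\tilde{\mathbf v}_X$ be obtained by subtracting from the components in $X$ their mean $\mathbf v_X^{\rm cm}$. It is divergence free, and its size is controlled by the extent of $X$, independently of $L$. We take

$$\mathbf u=\sum_X\pi_X\mathbf u_X,\qquad \mathbf u_X=\begin{cases}\nabla\Psi_X,&|X|\le M,\\ \tilde{\mathbf v}_X,&|X|>M.\end{cases} \tag{14}$$

We shall use twice that $\mathbf v^{\rm cm}_X$ is divergence free as a function of a common translation of the spheres. Consequently a term $\mathbf v_X^{\rm cm}\cdot\sum_i\nabla_iW$ integrates to zero over such translations.

To check eq. (12), fix the spheres outside $X$. Since $\pi_X$ vanishes when one of them comes within a gap $\delta/2$ of $X$, the product $\pi_XF$ is a test function on all of $\Omega_X$. Therefore

$$\langle(\mathbf v_X-\mathbf u_X)\cdot\nabla(\pi_XF)\rangle=\langle\pi_XF\,\nabla\cdot\mathbf u_X\rangle.$$

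For $|X|\le M$ this is the equation for $\Psi_X$. For $|X|>M$ it is the translation identity just noted. Summing over $X$ and using $\sum_X\mathbf v_X\cdot\nabla\pi_X=0$ gives eq. (12). Eq. (10) ensures that $\Phi\in H^1$.

**(d) Small and large clusters.** We call a connected component $K$ of the graph $h_{ij}<\delta$ a cluster. The components of $\mathbf u$ on $K$ depend only on the positions in $K$. Thus $\Phi=\sum_K\Phi_K$, and $\mathbf q$ splits into orthogonal parts $\mathbf q_K$. The first term in eq. (13), which bounds $|\langle\mathbf q\cdot\nabla\Phi\rangle|$, may then be replaced by $\langle\sum_K|\mathbf q_K||\nabla\Phi_K|\rangle$.

The probability of a graph on $K$ is a product of fewer than $|K|^2$ factors, and each graph has at most $|K|$ components. Hence

$$\sum_{X\subset K}|\nabla^j\pi_X|\le C|K|^{2j+1}\delta^{-j},\qquad j\le2.$$

For $|K|\le M$, eq. (7) gives $\mathbf u=\nabla\Psi_K-\sum_{X\subset K}\varpi_X\nabla\psi_X$ on $K$. Here $\varpi_X$ is the probability that $X$ is not contained in one component. It vanishes for $h_X\le\delta/2$. Since $\nabla^2\psi_X=s\psi_X$ and $\delta\ge\epsilon$,

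$$|\mathbf q_K|+|\nabla(\Phi_K-\Psi_K)|\le C\sum_{X\subset K,\;h_X\ge\delta/2}\mathcal N[\psi_X]. \tag{15}$$

By eq. (10), the local averages of the right hand side are at most $Ce^{-c\delta/\epsilon}$.

For $|K|>M$, differentiation of eq. (14) gives

$$|\mathbf q_K|^2+|\nabla\Phi_K|^2+|\tilde{\mathbf v}_K|^2\le C(1+\delta)^2|K|^C{\sum_X}'\mathcal N_X^2, \tag{16}$$

where the prime restricts the sum to nonempty $X\subset K$ with $|X|\le M$ and $h_X\le\delta$.

Given such a set of $p$ spheres, the other $j$ spheres of $K$ are attached to it by a forest with gaps below $\delta$. There are $p(p+j)^{j-1}$ such forests. Put $\mu=zb(\delta)$. Then $\rho_{p+j}\le z^{p+j}$ and eq. (11a) give

$$\Big\langle\sum_{|K|>M}|K|^C{\sum_X}'\mathcal N_X^2\Big\rangle\le CVz\sum_{p=1}^M\sum_{j>M-p}\frac{(p+j)^{j+C}}{j!}\mu^{p-1+j}\le CVz\mu^M, \tag{17}$$

provided $\mu\le1/10$. This holds for small $\lambda_0$, because $\mu\le C\lambda\ln^3(1/\lambda)$.

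**(e) Evaluation of $\ell(\Phi)$.** A common translation of all spheres preserves the clusters and the equilibrium distribution. The translation identity therefore gives

$$\ell(\Phi)=\Big\langle\sum_{|K|>M}\tilde{\mathbf v}_K\cdot\nabla\Phi_K+\sum_{|K|\le M}\Big\{\tilde{\mathbf v}_K\cdot\nabla(\Phi_K-\Psi_K)+\sum_{X\subset K}\tilde{\mathbf v}_X\cdot\nabla\psi_X\Big\}\Big\rangle. \tag{18}$$

The first two terms, and the error (13), are bounded by eqs. (15)-(17). We extend the last sum to all sets $X$ of at most $M$ spheres. Each added set either has $h_X\ge\delta$ and is covered by eq. (11b), or lies in a large cluster and is covered by eq. (17). With

$$\eta_{p,L}=\frac1{p!\,V}\int_{\Omega_X}\rho_p\,\tilde{\mathbf v}_X\cdot\nabla\psi_X,$$

the result is

$$\Big|\Delta\eta_L-\sum_{p=2}^M\eta_{p,L}\Big|\le Cz(1+\delta)^2\big(\mu^M+e^{-c\delta/\epsilon}\big). \tag{19}$$

For $Q=M/c$ the right hand side is at most $Cz\lambda^{m+1}\ln^{3M+2}(1/\lambda)\le Cz\lambda^m$. By eq. (11b) also $|\eta_{M,L}|\le Cz\lambda^m$. Finally $\eta_{p,L}\to\eta_p$, as shown in Appendix A. This proves eq. (9).

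## 4. Newtonian viscosity

For real $s>0$, $\ell(\Psi)$ is the maximum of $2\ell(F)-\mathcal A(F,F)$ over real $F$. Letting $s\to0$ gives

$$\Delta\eta_L(0)=\frac1V\sup_F\big\{2\ell(F)-\langle|\nabla F|^2\rangle\big\}. \tag{20}$$

We define $\eta_N-\eta_\infty$ as the lower limit of this quantity for $L\to\infty$. We assume only that $S(k)=1+n\int d\mathbf r\,e^{i\mathbf k\cdot\mathbf r}[g(r)-1]$ is positive and continuously differentiable for $k>0$, as is implicit in eq. (1).

*Then, at every concentration,*

$$\eta_N\ge\eta_\infty+\frac{\eta_*}{40\pi}\int_0^\infty dk\,k^2\,\frac{S'(k)^2}{S(k)}\,w(k) \tag{21}$$

*for each of the two weights*

$$w(k)=180\,\phi\,\frac{j_2(k/2)^2}{k^2}, \tag{22a}$$

$$w(k)=n/z. \tag{22b}$$

For $D=D_0/\chi$, the right hand side of eq. (21) is eq. (1) with $w$ in place of $1/d$.

To prove this, let $f(r)$ be smooth, radial and of compact support, and put $f_E=E:\nabla\nabla f$. This function is even in $\mathbf r$. Its Fourier transform is $(\hat{\mathbf k}\cdot E\hat{\mathbf k})\,a(k)$, with $a=-k^2\hat f$. We insert in eq. (20)

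$$F=\tfrac12\sum_{i\ne j}f_{E(\mathbf x_i)}(\mathbf x_i-\mathbf x_j).$$

Each sphere has a bounded number of neighbors within the range of $f$. Hence, uniformly in the configuration,

$$\nabla_iF=\sum_j(\nabla f_{E(\mathbf x_i)})(\mathbf x_i-\mathbf x_j)+O(1/L).$$

The term $j=i$ vanishes and may be included.

In $\ell(F)$, the terms in which $E$ is differentiated drop out by translation invariance, since $\overline{\mathbf v\cdot\nabla E}=0$. The remaining terms give, by Parseval's theorem and eq. (3),

$$\frac{\ell(F)}V\to\frac{n^2}2\int d\mathbf r\,g(r)\,\overline{\Gamma\mathbf r\cdot\nabla f_E}=\frac n{60\pi^2}\int_0^\infty dk\,k^3S'a. \tag{23}$$

The average $\langle|\nabla F|^2\rangle$ contains the triplet distribution. We claim that nevertheless

$$\limsup_{L\to\infty}\frac{\langle|\nabla F|^2\rangle}V\le\frac{n^2}{30\pi^2}\int_0^\infty dk\,k^4\,\frac{Sa^2}w. \tag{24}$$

**(a)** Let $\varphi(r)=\frac12(\frac14-r^2)$ for $r<\frac12$, and zero otherwise. Its Fourier transform is $\hat\varphi=\pi j_2(k/2)/2k^2$. Choose $f=\varphi*f^0$, with $f^0$ smooth, radial and of compact support, and define

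$$\Theta(\mathbf y)=\sum_jf^0_{E(\mathbf y)}(\mathbf y-\mathbf x_j).$$

Then $\nabla_iF=\int d\mathbf y\,\nabla\varphi(\mathbf x_i-\mathbf y)\Theta(\mathbf y)+O(1/L)$.

The $3N$ components of the functions $\nabla\varphi(\mathbf x_i-\mathbf y)$ are orthogonal in $\mathbf y$. For equal $i$ this follows from symmetry, and for different $i$ from the fact that the spheres do not overlap. Each has squared norm $\pi/120$. Bessel's inequality therefore gives, in every configuration,

$$\sum_i\Big|\int d\mathbf y\,\nabla\varphi(\mathbf x_i-\mathbf y)\Theta(\mathbf y)\Big|^2\le\frac\pi{120}\int d\mathbf y\,\Theta(\mathbf y)^2. \tag{25}$$

The right hand side involves only pairs, and

$$V^{-1}\Big\langle\int\Theta^2\Big\rangle\to\frac n{30\pi^2}\int_0^\infty dk\,k^2S\,(a/\hat\varphi)^2.$$

This is eq. (24) with $w=120nk^2\hat\varphi^2/\pi$, which is eq. (22a).

**(b)** In the grand canonical ensemble, a sum over a tagged sphere equals $z$ times an integral over the position $\mathbf y$ of an inserted sphere, restricted to positions where it fits. Dropping the restriction bounds $\langle|\nabla F|^2\rangle$, up to $O(V/L)$, by

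$$z\int d\mathbf y\,\Big\langle\Big|\sum_j(\nabla f_{E(\mathbf y)})(\mathbf y-\mathbf x_j)\Big|^2\Big\rangle.$$

This is eq. (24) with the weight (22b).

Since $g$ is bounded, the real space form of the resulting lower bound extends by continuity to rapidly decreasing $f$ or $f^0$. We may thus take for $a$ any smooth function with compact support away from $k=0$ and from the zeros of $w$. For such $a$ all the Fourier integrals above are justified. Letting $a$ approach $wS'/(2nkS)$ on an increasing sequence of compact sets, eqs. (20), (23) and (24) yield eq. (21).

At low density $n/z\to1$, and eq. (22b) gives $\frac{36}{25}\phi^2\eta_*$, compared with the exact$^{[2]}$ $\frac{12}5\phi^2\eta_*$. At high density eq. (22a) is the useful weight. At $k=2\pi$ it equals $405\phi/\pi^6\approx0.42\phi$, while $1/d\approx0.85$. For $\phi=0.5$, the bound thus retains about a quarter of the VSC integrand near the main peak.

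The bound also relates $\eta_N$ directly to that peak. Since the spheres are disjoint, $\int d\mathbf y\,|\sum_i\nabla\varphi(\mathbf y-\mathbf x_i)|^2=N\pi/40$. In Fourier space this is the sum rule

$$\int_0^\infty dk\,j_2(k/2)^2S(k)=\frac\pi5. \tag{26}$$

Let the peak have height $S_{\max}$ and full width $\Delta k$ at half height, with both half-height points in $5\le k\le8$. There $j_2(k/2)>1/4$, so eq. (26) gives $S_{\max}\Delta k\le32\pi/5$. Schwarz's inequality on the two flanks gives

$$\int_{\rm peak}dk\,\frac{S'^2}S=4\int_{\rm peak}dk\,[(\sqrt S)']^2\ge16\,(1-2^{-1/2})^2\,\frac{S_{\max}}{\Delta k}.$$

With eqs. (21) and (22a) it follows that

$$\frac{\eta_N-\eta_\infty}{\eta_*}\ge0.122\,\phi\,\frac{S_{\max}}{\Delta k}\ge0.006\,\phi\,S_{\max}^2. \tag{27}$$

## 5. Visco-elastic behavior

The two-sphere response is$^{[2]}$

$$\psi_2^\Gamma=(\hat{\mathbf r}\cdot E\hat{\mathbf r})R(r),\qquad R(r)=\frac{k_2(\alpha r)}{2\alpha k_2'(\alpha)}, \tag{28}$$

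with $k_2(x)=e^{-x}(x^{-1}+3x^{-2}+3x^{-3})$. By eq. (3), $\overline{\Gamma\mathbf r\cdot\nabla\psi_2^\Gamma}=(rR'+3R)/15$. Since $xk_2'+3k_2=-e^{-x}(1+1/x)$, eq. (8) becomes

$$\eta_2=\frac{36}5\phi^2\eta_*\,\frac{\alpha^2}{\alpha^3+4\alpha^2+9\alpha+9}\int_1^\infty dr\,r(1+\alpha r)\,e^{-\alpha(r-1)}g(r). \tag{29}$$

This needs the same input as the VSC formula. By eq. (9) its error is at most $Cz^3/|\omega|$. For $g=1$ it is the exact result of ref. 2. For large $\omega$ it tends to $\frac{36}5\phi^2\chi\eta_*/\alpha$, so the discrepancy by a factor $2/\chi$ is absent.

At fixed $\omega\ne0$ and small $\phi$ one has $z=n+O(n^2)$. Eq. (9) then shows that the first $m-1$ terms give the viscosity with a remainder $O(\phi^{m+1})$.

The case $m=3$ provides a check. To first order in $\phi$, $g=1+8\phi(1-\frac34r+\frac1{16}r^3)$ for $1<r<2$. After a partial integration, the coefficient of $\phi^3\eta_*$ in $\eta_2$ is

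$$-36R(1)+\frac{108}5\int_1^2dr\,(4-r^2)\,r^3R(r). \tag{30}$$

After a change of units this is eq. (19) of ref. 8. By Gauss's theorem, $\eta_3$ with $g_3=1$ is the contact integral in eq. (8) of that paper. The coefficient found there by a formal expansion in uniform shear is therefore the true third order coefficient of $\Delta\eta$ at every nonzero frequency.

## 6. Large $\omega$-behavior

We now fix the concentration and let $\omega\to\infty$. Eq. (9) gives $\Delta\eta=\eta_2+\eta_3+O(\epsilon^3)$.

Let $g_3(r,\xi)$ be the triplet function for two spheres at distances $r$ and 1 from a third, with $\xi$ the cosine of the enclosed angle. The Yvon-Born-Green equation for hard spheres reads

$$g'(r)=12\phi\int_{-1}^{r/2}d\xi\,\xi\,g_3(r,\xi),\qquad1<r<2. \tag{31}$$

In particular $g'$ is Lipschitz continuous near contact, so that eq. (29) can be expanded:

$$\eta_2=\frac{36}5\phi^2\eta_*\Big[\frac\chi\alpha+\frac{g'(1)-\chi}{\alpha^2}\Big]+O(\epsilon^3). \tag{32}$$

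The term $\eta_3$ is dominated by one sphere nearly touching two others. The two contact surfaces then form a wedge in configuration space, whose angle $\beta$ is given by $\cos\beta=-\xi/2$. This problem is solved in Appendix B, with the result

$$\eta_3=\frac{864}5\,\frac{\phi^3\eta_*}{\alpha^2}\int_{-1}^{1/2}d\xi\,g_3(1,\xi)\Big[T(\xi)-\frac\xi2\Big]+O(\epsilon^3|\ln\epsilon|^3), \tag{33}$$

$$T(\xi)=\frac\xi2+\sin\beta\int_0^\infty d\nu\,\frac{\sinh[(\frac\pi2-\beta)\nu]\,[1+P_2(\xi)\cosh\beta\nu]}{\sinh\beta\nu\,\cosh(\pi\nu/2)}. \tag{34}$$

The kernel $T$ is independent of the concentration. Perpendicular contacts decouple, and $T(0)=0$. For three spheres in line, $\beta=\pi/3$ and the integrand reduces to $\cosh(\pi\nu/6)/\cosh(\pi\nu/2)$, so that $T(-1)=1/2$.

We add eqs. (32) and (33), use eq. (31), and restore the units with $\tau=\sigma^2/4D$ and $\alpha=(1-i)\sqrt{\omega\tau}$. *At every concentration,*

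$$\eta(\phi,\omega)=\eta_\infty+\frac{18}5\phi^2\eta_*\Big[\chi\,\frac{1+i}{\sqrt{\omega\tau}}+\frac{i\,B(\phi)}{\omega\tau}\Big]+O\big(\omega^{-3/2}\ln^3\omega\big), \tag{35}$$

$$B(\phi)=-\chi+24\phi\int_{-1}^{1/2}d\xi\,g_3(1,\xi)\,T(\xi). \tag{36}$$

For $D=D_0/\chi$ the first term in the brackets gives eq. (41) of VSC, now with a proved remainder. The second term is purely imaginary. Writing $\eta=\eta'+i\eta''$, we see that $\eta'$ has no term of order $1/\omega$ at any concentration, and that

$$\lim_{\omega\to\infty}\omega\,[\eta''-(\eta'-\eta_\infty)]=\tfrac45\,nk_BT\,\phi\,B(\phi).$$

Although the storage modulus $\omega\eta''$ diverges, this difference is finite. It is an equilibrium property, independent of $D$.

The estimates hold throughout $|\arg s|\le3\pi/4$. We can therefore invert the Laplace transform along the two boundary rays, joined by the arc $|s|=1/t$. The stress relaxation modulus at short times is

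$$G(t)=\tfrac45\,nk_BT\,\phi\Big[\frac{\chi\,\sigma}{\sqrt{2\pi Dt}}+B(\phi)\Big]+O\big(t^{1/2}|\ln t|^3\big). \tag{37}$$

## 7. Discussion

1. The results concern the Smoluchowski equation with constant mobility, from which VSC also start. Hydrodynamic interactions enter only through the chosen values of $D$ and $\eta_\infty$. The relation $\eta_\infty=\eta_0\chi$ proposed by VSC is not derived here, and no comparison with experiment has been made.

2. Eq. (21) is one-sided. It proves that a sharpening of $S(k)$ forces the viscosity up, which is the mechanism behind eq. (1). It does not show that eq. (1) itself is a bound, nor does it determine $\eta_N$ at high density. The proof with the weight (22a) uses only the hard core and translation invariance, so it also applies when there is a potential outside the core.

3. In section 4 the limit $s\to0$ precedes $L\to\infty$. In the opposite order, the variational bound contains an extra term $s/V$ times the variance of $F$. Eq. (21) then still holds whenever this variance is $O(V)$, as it is in a fluid with integrable truncated correlations.

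4. The condition $z\epsilon\le\lambda_0$ suffices for the asymptotic statements. Since $z$ is large in a dense fluid, it gives no practical estimate of the frequency at which eq. (35) becomes accurate. Nor should eq. (29) be used alone at high density and low frequency: it tends to $\frac{12}5\phi^2\eta_*$ for $\omega\to0$ whenever $g(r)\to1$.

5. Brady's formula$^{[3]}$ shares with eq. (29) the correct dilute limit and the correct square root singularity. It corresponds to $B=-\chi$, and so omits the triplet integral in eq. (36). At order $\phi^3$, ref. 8 shows that the omitted term is $O(1/\omega)$. Eq. (36) gives its coefficient at all densities.

6. Formal cluster expansions of the Brownian viscosity go back to Felderhof and Jones$^{[9]}$. What is added in section 3 is the remainder estimate at arbitrary density. Eq. (13) is a form of the Prager-Synge error estimate$^{[10]}$. Eq. (20) is a standard variational principle$^{[11]}$, used for three spheres in ref. 7. Lower bounds on transport coefficients from pairs of modes are known for lattice gases$^{[12]}$, and eq. (25) is an inequality of the large sieve type$^{[13]}$. Exponential weights$^{[14]}$ and the dilation argument of Appendix A were applied to three spheres in ref. 8. The transform used in Appendix B is familiar from heat flow in polygons$^{[15]}$.

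## Appendix A

Here we prove eq. (10) and the limit $\eta_{p,L}\to\eta_p$. All norms are $L^2$ norms on the configuration space of the spheres concerned.

**Second derivatives.** For large $L$, no group of touching spheres in $X$ winds around the cell. Dilating each such group opens all contacts at unit rate. Near every boundary point, $\Omega_X$ is therefore the region above a Lipschitz graph. Its complement is a union of balls of radius $1/\sqrt2$.

We use the following theorem (ref. 16, Proposition 3.1 and Theorem 4.1). On a Lipschitz domain in a compact manifold that satisfies a uniform exterior ball condition, an $L^2$ vector field with $L^2$ divergence and curl and zero normal component belongs to $H^1$. By the closed graph theorem, such a field obeys

$$\|\nabla\mathbf t\|\le C\big(\|\mathbf t\|+\|\nabla\cdot\mathbf t\|+\|{\rm curl}\,\mathbf t\|\big). \tag{A.1}$$

We apply this only to fields supported in a ball of radius $2\epsilon$. By translating well separated groups of spheres, that part of $\Omega_X$ can be placed isometrically in the configuration space of a cell of fixed size. Hence $C$ does not depend on $L$ or on the ball.

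**Weighted estimate.** Let $\zeta$ be a cutoff function. Suppose that, for all $F$ vanishing where $\zeta$ does,

$$\int(sWF+\nabla W\cdot\nabla F)=\int(\mathbf j\cdot\nabla F+j_*F).$$

Put $|W|_\epsilon=|\nabla W|+|W|/\epsilon$ and $e_x(y)=e^{-c|y-x|/\epsilon}$. Take $F=\zeta^2e_x^2W^*$ and use eq. (5). For small $c$ the terms containing $\nabla e_x$ can be absorbed, and

$$\big\|\zeta e_x|W|_\epsilon\big\|\le C\big\|\zeta e_x(|\mathbf j|+\epsilon|j_*|)\big\|+C\|e_xW\nabla\zeta\|. \tag{A.2}$$

**Boundedness.** Let $\mathbf J=\sum_{Y\subset X}\pi_Y\tilde{\mathbf v}_Y$, constructed as in section 3(c) with $\delta=1$. This field and its first derivatives are bounded independently of $L$, and it satisfies eq. (12) on $\Omega_X$.

Eq. (A.2) with $\zeta=1$, $\mathbf j=\mathbf J$ and $j_*=\nabla\cdot\mathbf J$ gives $[\,|\Psi_X|_\epsilon]_x\le C$. Next apply eq. (A.1) to $\zeta_0(\nabla\Psi_X-\mathbf J)$, where $\zeta_0$ falls from 1 to 0 between the distances $\epsilon$ and $2\epsilon$ from $x$. This gives $[\mathcal N[\Psi_X]]_x\le C$, which proves eq. (10) for $h_X(x)\le10\epsilon$.

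**Decay.** Let $h=h_X(x)>10\epsilon$. Then $X$ splits into nonempty parts $X_1$ and $X_2$, with all gaps between them at least $h$. For $Y\subset X$ put

$$W_Y=\Psi_Y-\Psi_{Y\cap X_1}-\Psi_{Y\cap X_2}.$$

Within a distance $h/2$ of $x$ the two parts cannot touch, so $W_Y$ satisfies the equation without a source there.

Use eq. (A.2) with $\zeta$ falling from 1 to 0 between the distances $h/4$ and $h/2$. By the boundedness just proved, the last term is exponentially small in $h/\epsilon$. Eq. (A.1), applied to $\zeta_0\nabla W_Y$, then gives $[\mathcal N[W_Y]]_x\le Ce^{-ch/\epsilon}$.

The alternating sums over $Y$ of $\Psi_{Y\cap X_1}$ and of $\Psi_{Y\cap X_2}$ vanish. Hence $\psi_X=\sum_Y(-1)^{|X|-|Y|}W_Y$, and eq. (10) follows.

**Large cells.** For a linear flow in infinite space, $\mathbf J$ is again bounded. Truncating the source and using eq. (A.2) gives a unique solution $\Psi_X^\Gamma$ with bounded local averages, and eq. (10) holds as before.

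Near a configuration $x$ of fixed shape, the sources for the periodic flow and for the linear flow with gradient $\Gamma(\mathbf x_1)$ differ by $O((1+|y-x|)/L)$. Eq. (A.2), with a cutoff at distance $L/10$, gives $[\nabla(\Psi_X-\Psi_X^\Gamma)]_x\to0$ uniformly in $\mathbf x_1$. Eq. (11b) controls extended shapes uniformly in $L$. After the average (2) the limiting integrand is rotation invariant, so $\rho_p$ may be replaced by $n^pg_p$. Since $\psi_p^\Gamma$ is translation invariant, the limit of $\eta_{p,L}$ is eq. (8).

## Appendix B

Here we derive eq. (33). The activity is fixed, and $\delta=Q\epsilon|\ln\epsilon|$ with $Q$ large.

**Reduction to a wedge.** By eq. (10), configurations with $h_X>\delta$ contribute $O(\epsilon^3)$ to $\eta_3$. Those in which all three gaps are $O(\delta)$ contribute $O(\delta^3)$. In the remaining configurations, one sphere has gaps at most $\delta$ with the other two, whose mutual gap exceeds $10\delta$. There are three choices for this sphere, and we label it 1.

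Write $\mathbf x_j=\mathbf x_1+(1+h_j)\mathbf n_j$ for $j=2,3$, and put $\xi=\mathbf n_2\cdot\mathbf n_3$ and $E_j=\mathbf n_j\cdot E\mathbf n_j$. Then

$$|\nabla h_j|^2=2,\qquad\nabla h_2\cdot\nabla h_3=\xi,\qquad\mathbf v\cdot\nabla h_j=(1+h_j)E_j.$$

Divide the directions $(\mathbf n_2,\mathbf n_3)$ into cells of size $\delta$. In each cell, freeze the metric, the Jacobian and the source $\mathbf J$ at one point with $h_2=h_3=0$. The frozen solution $W$ depends only on $h_2,h_3>0$. With $\partial_j=\partial/\partial h_j$ it satisfies

$$2(\partial_2^2+\partial_3^2+\xi\,\partial_2\partial_3)W=sW,\qquad(2\partial_2+\xi\partial_3)W=E_2\ \text{ at }h_2=0, \tag{B.1}$$

and the same boundary condition with 2 and 3 interchanged.

The proof of eq. (A.2) applies to this problem as well. It shows that $|W|_\epsilon$ has bounded local averages. It also shows that $U$, defined as $W$ minus the two half-plane solutions, decays exponentially on the scale $\epsilon$.

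The true coefficients differ from the frozen ones by $O(\delta)$. Hence $\Psi_{123}-W$ has sources with $|\mathbf j|+\epsilon|j_*|\le C\delta(1+|W|_\epsilon)$. Eq. (A.2), with a cutoff at distance $\delta$, gives $[\nabla(\Psi_{123}-W)]_x\le C\delta$. The same holds for $\Psi_{12}$ and $\Psi_{13}$ and their half-plane solutions, while $\Psi_{23}$ is negligible.

We may thus replace $\nabla\psi_3^\Gamma$ by $\nabla U$, and $g_3$ by its contact value. The error is $O(\delta)$ on a region of volume $O(\delta^2)$. The quantity $I$ below turns out to be smooth in the directions, so the sum over cells can be written as an integral:

$$\eta_3=\frac{n^3}2\int_{\xi<1/2}d\mathbf n_2\,d\mathbf n_3\,g_3(1,\xi)\,\overline I+O(\delta^3), \tag{B.2}$$

$$I=\int dh_2\,dh_3\,(E_2\partial_2+E_3\partial_3)U=-\int_0^\infty dh\,\big[E_2U(0,h)+E_3U(h,0)\big].$$

By scaling for real $s$ and analytic continuation, $I$ is proportional to $1/s$. We therefore set $s=1$.

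**Solution in the wedge.** Put $h_2=\sqrt2\,\varrho\sin\vartheta$ and $h_3=\sqrt2\,\varrho\sin(\beta-\vartheta)$. The operator in eq. (B.1) becomes the plane Laplacian in polar coordinates on $0<\vartheta<\beta$, where $|\beta-\pi/2|\le\pi/6$.

By linearity we may first take $E_3=0$. The half-plane solution is then $-(E_2/\sqrt2)\,e^{-\varrho\sin\vartheta}$. We use the Kontorovich-Lebedev representation

$$e^{-\varrho\sin\vartheta}=\frac2\pi\int_0^\infty d\nu\,K_{i\nu}(\varrho)\cosh[(\tfrac\pi2-\vartheta)\nu],\qquad0<\vartheta<\pi.$$

The correction $U=-(E_2/\sqrt2)U_0$ must have zero normal derivative at $\vartheta=0$, and must cancel that of the half-plane solution at $\vartheta=\beta$. These conditions are met by

$$U_0=\frac2\pi\int_0^\infty d\nu\,K_{i\nu}(\varrho)\,\frac{\sinh[(\frac\pi2-\beta)\nu]}{\sinh\beta\nu}\,\cosh\nu\vartheta. \tag{B.3}$$

The integral converges absolutely, since $|K_{i\nu}(\varrho)|\le e^{-\pi\nu/3}K_0(\varrho/2)$.

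The same bound shows that $U_0$ decays at infinity and is at most logarithmic at the vertex. By separation of variables, it can differ from the finite energy solution only by a multiple of $K_0(\varrho)$, that is, by a point source at the vertex. The identity $\int_0^\infty\varrho K_{i\nu}\,d\varrho=\pi\nu/[2\sinh(\pi\nu/2)]$ shows that the integral of $U_0$ over the wedge is $\cot\beta$. This equals the prescribed flux through the sides, so there is no point source.

Finally, $dh=\sqrt2\sin\beta\,d\varrho$ on either side, and $\int_0^\infty K_{i\nu}\,d\varrho=\pi/[2\cosh(\pi\nu/2)]$. Adding the solution for $E_3$ and restoring $s$, we obtain

$$I=\frac{\sin\beta}s\int_0^\infty d\nu\,\frac{\sinh[(\frac\pi2-\beta)\nu]\,\big(E_2^2+E_3^2+2E_2E_3\cosh\beta\nu\big)}{\sinh\beta\nu\,\cosh(\pi\nu/2)}. \tag{B.4}$$

By eq. (3), $\overline I=2[T(\xi)-\xi/2]/(15s)$. Substituting this in eq. (B.2), with $d\mathbf n_2\,d\mathbf n_3\to8\pi^2d\xi$, $s=2\alpha^2$ and $\eta_*=1/3\pi$, gives eq. (33).
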